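# Reflectance Distribution of an Absorbing Random Waveguide of Finite Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain non-perturbative results for the reflectance $R$ of an $N$-mode disordered waveguide of arbitrary length $L$, with absorption $\gamma$ per mean free path. For all parameters, the Laplace transform of its distribution is bounded on both sides in terms of two known limits, the lossless and the semi-infinite waveguide. For broken time-reversal symmetry the transform is an $N\times N$ determinant, and the variance follows from a product of two one-dimensional heat kernels. For $\gamma N^2\to0$ we show that the distribution of $1-R$ becomes the convolution of the two limiting distributions, in every symmetry class and uniformly in $L$ and $N$. Typical samples stop depending on $L$ at $L_c=\xi_l\ln(1/\gamma N^2)$, where $\xi_l$ is the localization length. The tail $P(R)\propto(1-R)^{-2}$ then grows behind a moving front, and the mean and variance saturate only at $4L_c$.

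---

Random-matrix theory describes the reflection from a disordered waveguide in two limits. Without absorption, the reflectance is fixed by the conductance, whose statistics is known from the diffusive to the localized regime [1,2]. With absorption but at infinite length, the reflection eigenvalues form the Laguerre ensemble [3]. A real sample is both finite and absorbing.

Misirpashaev and Beenakker [4] connected the two limits. For $\gamma N^2\gg1$ they found, to leading order in $1/N$, that $N^2\operatorname{var}R$ passes from $2/15\beta$ to $1/8\beta$ with increasing length, where $\beta$ is the symmetry index. For $\gamma N^2\ll1$ they found a tail $P(R)\propto(1-R)^{-2}$ at infinite length, and estimated that the mean and variance saturate at $L_c$. Brouwer [5] later put the perturbative crossover in closed form. Grabsch and Texier [6] analyzed the delay time, which gives the reflectance of a weakly absorbing waveguide that does not transmit. Finite absorbing samples have been treated beyond perturbation theory for $N=1$ [7,8]. Fyodorov has announced a treatment of finite $N$ for $\beta=2$ [9].

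The aim of this paper is to treat finite $L$ without perturbation theory, for any $N$ and all three symmetry classes. This includes the usual optical case $\beta=1$, which does not map onto free fermions.

Let $R_i=\lambda_i/(1+\lambda_i)$ be the eigenvalues of $rr^\dagger$, with $r$ the reflection matrix. We put $T_i=1-R_i$, ordered so that $T_1$ is the largest. Under diffusive illumination the reflectance is determined by
$$A\equiv N(1-R)=\sum_iT_i .$$
For $\gamma=0$ this is the conductance. We use the parameters
$$\theta=\beta/2,\quad \nu=1+\theta(N-1),\quad t=L/\xi_l,\quad c=2\gamma\nu,\quad g=cN,$$
where $\xi_l=\nu l$ and $l$ is the mean free path. Thus $g\simeq\beta\gamma N^2$ for large $N$. The Fokker-Planck equation of Refs. [3,4] states that $d\langle f\rangle/dt=\langle\mathcal Lf\rangle$, with
$$\mathcal L=\sum_i\Big[\partial_i\lambda_i(1+\lambda_i)\partial_i+\lambda_i(1+\lambda_i)\Big(\sum_{j\ne i}\frac{\beta}{\lambda_i-\lambda_j}-c\Big)\partial_i\Big].\tag{1}$$
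Here $\partial_i=\partial/\partial\lambda_i$, and all $\lambda_i$ vanish at $t=0$. Our results are consequences of Eq. (1) for any $\beta\ge1$. A subscript $0$ on an average refers to the lossless waveguide of the same length, and $\infty$ to the semi-infinite one with the same absorption. The latter has the density $\propto\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_ie^{-c\lambda_i}$.

We first convert Eq. (1) into a random walk. We then consider *(1)* arbitrary $\gamma N^2$ and *(2)* $\gamma N^2\ll1$.

For $N=1$ the moments $\langle R^n\rangle$ obey Berezinskii's recursion [10], which can be read as a jump process on the integers [11]. For general $N$ we replace $R^n$ by Jack polynomials. With $D_i=R_i\,\partial/\partial R_i$, Eq. (1) becomes
$$\mathcal L=\mathcal L_++\mathcal L_--2\mathcal H-c\sum_iD_i,$$
$$\mathcal H=\sum_iD_i^2+\theta\sum_{i\ne j}\frac{R_i+R_j}{R_i-R_j}D_i,\qquad \mathcal L_+=\sum_iR_iD_i^2+2\theta\sum_{i\ne j}\frac{R_iR_j}{R_i-R_j}D_i .$$
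The operator $\mathcal L_-$ is obtained from $\mathcal L_+$ by the inversion $R_i\to1/R_i$.

Let $\kappa=(\kappa_1\ge\dots\ge\kappa_N\ge0)$ be a Young diagram with $|\kappa|$ boxes, and let $\kappa\pm i$ have one box more or less in row $i$. Let $J_\kappa$ be the Jack polynomial of parameter $1/\theta$, normalized to one at $R_1=\dots=R_N=1$. We need the following standard facts [12]. The polynomial $J_\kappa$ is symmetric and homogeneous of degree $|\kappa|$, and its coefficients are nonnegative. It satisfies
$$\mathcal HJ_\kappa=C_\kappa J_\kappa,\qquad C_\kappa=\sum_i\kappa_i[\kappa_i+\theta(N+1-2i)],$$
$$\Big(\sum_iR_i\Big)J_\kappa=\sum_i\pi_i^+J_{\kappa+i},\qquad \pi_i^\pm=\prod_{j\ne i}\Big(1\pm\frac{\theta}{x_i-x_j}\Big),\tag{2}$$
where $x_i=\kappa_i-\theta(i-1)$. Multiplication by $\rho=\prod_iR_i$ raises every $\kappa_i$ by one, which extends these formulas to negative $\kappa_i$. The inversion then acts as $\kappa_i\to-\kappa_{N+1-i}$.

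Put $\mathcal E=\sum_iR_iD_i$. Direct calculation gives
$$\Big[\mathcal H,\sum_iR_i\Big]=\nu\sum_iR_i+2\mathcal E,\qquad[\mathcal H,\mathcal E]=\nu\mathcal E+2\mathcal L_+ .$$
Since $C_{\kappa+i}-C_\kappa-\nu=2x_i$, each relation inserts a factor $x_i$ into the sum in Eq. (2). Using the inversion for $\mathcal L_-$, we find $\mathcal L_\pm J_\kappa=\sum_iq_i^\pm J_{\kappa\pm i}$, with
$$q_i^+=x_i^2\,\pi_i^+,\qquad q_i^-=(x_i+\nu-1)^2\,\pi_i^- .\tag{3}$$
These coefficients are nonnegative, because $|x_i-x_j|\ge\theta$, and they vanish unless $\kappa\pm i$ is a diagram.

For a symmetric Laurent polynomial $f$, the function $(\mathcal L_+-\mathcal H)f$ vanishes at $R_1=\dots=R_N=1$. Indeed, $(D_if-D_jf)/(R_i-R_j)$ is regular there, and every term carries a factor $R_i-1$ or $2R_iR_j-R_i-R_j$. The same holds for $\mathcal L_-$ by inversion. Therefore
$$\sum_iq_i^+=\sum_iq_i^-=C_\kappa .\tag{4}$$

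The averages $u_\kappa=\langle J_\kappa\rangle$ thus obey
$$\partial_tu=(Q-c|\kappa|)u,\tag{5}$$
where $Q$ generates a random walk $\kappa(t)$ with the jump rates (3). For $\theta=1$ these rates are a degenerate case of those introduced by Borodin and Olshanski [13] in representation theory. We write $\mathbb E$ for the average over the walk and define $S_t=\int_0^t|\kappa(t')|\,dt'$.

By Eq. (4), successive values of $|\kappa|$ form a simple symmetric random walk. The walk therefore ends in the empty diagram at a finite time $\zeta$, and it reaches a size $M>|\kappa(0)|$ with probability $|\kappa(0)|/M$. If we stop it at size $M$, the Feynman-Kac formula for a finite chain applies. Since $0\le u\le1$, we can let $M\to\infty$ and obtain, for any initial distribution of the $R_i$,
$$u_\kappa(t)=\mathbb E_\kappa\big[e^{-cS_t}u_{\kappa(t)}(0)\big].\tag{6}$$
The same argument gives Eq. (6) with $\le$ for any bounded function that satisfies Eq. (5) with $\le$.

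For our waveguide $u_\kappa(0)=\delta_{\kappa\emptyset}$, so $u_\kappa=\mathbb E_\kappa[1_{\zeta\le t}\,e^{-cS}]$ with $S=S_\infty$. To reach the distribution of $A$, grow the initial diagram from $\emptyset$ during a time $s$, with the rates $\pi_i^+$. Their sum is $N$. By Eq. (2), the mean of $J_{\kappa(0)}$ is then $e^{-sA}$, and the mean of $|\kappa(0)|/N$ is $s$. With this random starting point,
$$\langle e^{-sA}\rangle=\mathbb E\big[1_{\zeta\le t}\,e^{-cS}\big].\tag{7}$$
The walk knows nothing of $L$ or $\gamma$. Each enters through its own factor in Eq. (7).

*(1)* For arbitrary $\gamma N^2$, Eq. (7) leads to the inequalities
$$\boxed{\langle e^{-sA}\rangle_0\,\langle e^{-sA}\rangle_\infty\le\langle e^{-sA}\rangle\le\min\big\{\langle e^{-sA}\rangle_0,\langle e^{-sA}\rangle_\infty\big\},}\tag{8}$$
valid for all $s>0$ and all $N$, $L$, $\gamma$. The upper bound is immediate.

The lower bound follows by the argument behind Harris's correlation inequality [14]. Suppose that $\kappa\subset\kappa'$ and $\kappa_i=\kappa_i'$. Each factor of $\pi_i^+$ is then at least as large for $\kappa'$ as for $\kappa$, and the opposite holds for $\pi_i^-$. Two walks can therefore be coupled so that one stays inside the other. It follows that $u^0_\kappa=\mathbb E_\kappa1_{\zeta\le t}$ and $u^\infty_\kappa=\mathbb E_\kappa e^{-cS}$ both decrease when a box is added. Their product $w$ has the initial value $\delta_{\kappa\emptyset}$ and satisfies
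$$(Q-c|\kappa|-\partial_t)w_\kappa=\sum_{i,\pm}q_i^\pm(u^0_{\kappa\pm i}-u^0_\kappa)(u^\infty_{\kappa\pm i}-u^\infty_\kappa)\ge0 .$$
Hence $u^0_\kappa u^\infty_\kappa\le u_\kappa$. The same two steps, applied to the growth process with rates $\pi^+_i$, show that the mean of $u^0_{\kappa(0)}u^\infty_{\kappa(0)}$ is at least the product of the means. This proves Eq. (8).

The mean and variance involve only three diagrams. From Eq. (2),
$$\langle R\rangle=u_{(1)},\qquad\langle R^2\rangle=\frac{(1+\theta N)\,u_{(2)}+(N-1)\,u_{(1,1)}}{(1+\theta)N}.\tag{9}$$
A row with $x_i=0$ cannot grow. Starting from these diagrams, the walk is therefore confined to two rows and one column for $\beta=1$, and to one row and one column for $\beta=2$.

Setting $u=0$ at size $M$ turns Eq. (5) into a finite linear system, with at most of order $NM^2$ unknowns for $\beta=1$. The error is at most the average of $e^{-cS}$ accumulated up to size $M$, over the walks that get there. Since $C_\kappa\le|\kappa|(\nu+M)$, each step contributes a factor
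$$\frac{2C_\kappa}{2C_\kappa+c|\kappa|}\le\frac1{\cosh\chi},\qquad \cosh\chi\equiv1+\frac{c}{2(\nu+M)} .$$
The gambler's-ruin formula then bounds the error in $u_\kappa$ by $\sinh(|\kappa|\chi)/\sinh(M\chi)$, at every length.

The variance is never larger than order $N^{-2}$. Equation (1) gives
$$\mathcal LA=-\theta A^2-(1-\theta)\sum_iT_i^2+c(N-A).\tag{10}$$
With $m=\langle A\rangle$, $\delta A=A-m$ and $V=\operatorname{var}A$, it follows that
$$\tfrac12\partial_tV=\Big\langle-\theta(\delta A)^2(A+m)-(1-\theta)\,\delta A\sum_iT_i^2+\sum_iT_i^2(1-T_i)\Big\rangle-cV.$$
We use $\sum_iT_i^2\le A$ and $\sum_iT_i^2(1-T_i)\le A/4$, and complete the square in $|\delta A|$. The right-hand side is then at most $m[(1-\theta+\theta^2)/4\theta-\theta V]$. Since $V=0$ at $t=0$,
$$\operatorname{var}R\le\frac{1-\theta+\theta^2}{4\theta^2N^2}.\tag{11}$$

For $\beta=2$ the variance can be computed exactly. Now $J_\kappa=s_\kappa/\dim\kappa$, where $s_\kappa$ is the Schur polynomial and $\dim\kappa=s_\kappa(1,\dots,1)$. Also $\pi_i^\pm=\dim(\kappa\pm i)/\dim\kappa$. The hook $\kappa=(j+1,1^k)$ has $n=j+k+1$ boxes and
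$$\dim\kappa=\frac{(N+j)!}{n\,j!\,k!\,(N-k-1)!}.$$
By Eq. (3), a jump between $j-1$ and $j$, in either direction, has the rate $j(N+j)\,n/n'$, where $n$ and $n'$ are the old and new sizes. A jump between $k-1$ and $k$ has the rate $k(N-k)\,n/n'$.

A similarity transformation removes the factor $n/n'$. On the nonempty hooks, $c|\kappa|-Q$ then becomes the sum of an operator $H_+$ acting on $j$ and an operator $H_-$ acting on $k$:
$$(H_\pm\psi)_k=b^\pm_k(\psi_k-\psi_{k-1})+b^\pm_{k+1}(\psi_k-\psi_{k+1})+c(k+\tfrac12)\psi_k,\qquad b_k^\pm=k(N\pm k).$$
The index runs over $0,1,2,\dots$ for $H_+$ and over $0,\dots,N-1$ for $H_-$. The diagonal elements add up to $2n(N+j-k)+cn=2C_\kappa+cn$, as they should. This is a finite-$N$ counterpart of the separation of variables in the unitary $\sigma$ model [15].

The empty diagram is entered only from the single box, at the rate $N$. With $Z_\pm(t)=(e^{-tH_\pm})_{00}$ we therefore have $\partial_t\langle R\rangle=NZ_+Z_-$. Equation (10) supplies the second moment, and we arrive at
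$$\boxed{\langle R\rangle=N\int_0^tZ_+Z_-\,dt',\qquad\operatorname{var}R=Z_+Z_-+2\gamma\langle R\rangle-(1-\langle R\rangle)^2 .}\tag{12}$$
This is the crossover of Ref. [4] for $\beta=2$, with no restriction on $N$, $L$ or $\gamma$. As a check, $Z_+Z_-=1-2Nt+(3N^2+1)t^2+\dots$ for $\gamma=0$. Hence $\operatorname{var}R=(L/Nl)^2$ for a short sample, as it must be when $r$ has independent Gaussian entries.

The full distribution for $\beta=2$ has the free-fermion form known from the lossless problem [16]. Let $G_{kk'}(t)$ be the transition probability of one particle on $k=0,1,2,\dots$, which jumps up at the rate $(k-N+1)^2$, jumps down at the rate $k^2$, and is killed at the rate $ck$.

In the coordinates $k_i=\kappa_i+N-i$, Eq. (5) for $\langle s_\kappa\rangle=u_\kappa\dim\kappa$ is the backward equation for $N$ such particles with an antisymmetric wave function, up to a constant shift of the generator. Hence $\langle s_\kappa\rangle\propto\det G_{k_i,N-j}$, with the factor fixed by $s_\emptyset=1$. The coefficient of $s_\kappa$ in $\prod_ie^{sR_i}$ is $\det[s^{k_i-N+j}/(k_i-N+j)!]$. The Cauchy-Binet formula gives
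$$\langle e^{sNR}\rangle=\frac{\det\big[\sum_{n\ge0}(s^n/n!)\,G_{i+n,j}(t)\big]_{i,j=0}^{N-1}}{\det\big[G_{ij}(t)\big]_{i,j=0}^{N-1}}.\tag{13}$$

*(2)* In the regime $\gamma N^2\ll1$ we return to general $\beta$ and put $\Lambda=\ln(1/g)$. Let $F(s)=1-\langle e^{-sA}\rangle$, and define $F_0$ and $F_\infty$ likewise. We will show that the lower bound in Eq. (8) is attained with vanishing relative error:
$$\boxed{F=(F_0+F_\infty-F_0F_\infty)\,[1+o(1)]\qquad(g\to0),}\tag{14}$$
uniformly in $N\ge1$, $L\ge0$ and $s\ge1$. In this sense $A$ is the sum of two independent variables, the conductance of the lossless waveguide and the value of $A$ for the semi-infinite one.

The proof needs estimates for the two limits that are uniform in $N$. Below, $K$ stands for positive constants that depend only on $\beta$.

In the Laguerre ensemble, a shift of variables shows that $\lambda_1$ is exponentially distributed with rate $g$ [17]. The differences $\mu_k=\lambda_k-\lambda_1$ have the density $\propto\prod_{j<k}|\mu_j-\mu_k|^\beta\prod_k\mu_k^\beta e^{-c\mu_k}$. Integration of $\sum_k\partial/\partial\mu_k$ of this density gives $\beta\langle\sum_k1/\mu_k\rangle=c(N-1)$, so that $\langle A-T_1\rangle_\infty\le g/\beta$. Therefore, for $s\ge1$,
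$$\langle A\rangle_\infty=g\Lambda+O(g),\qquad\langle A^{1/2}\rangle_\infty\le Kg^{1/2},\qquad F_\infty\ge\langle1-e^{-sT_1}\rangle_\infty\ge K^{-1}\min(1,sg).\tag{15}$$

For the lossless waveguide, take $0<p\le q\le1$ and $\phi_i=T_i^q$. Let $e_k(\phi)$ be the elementary symmetric polynomials and $W_q=\sum_i\phi_i$. We have
$$\lambda(1+\lambda)\phi'=-q\lambda\phi,\qquad(-q\lambda\phi)'\le-q(1-q)\phi .$$
The interaction of the pair $i,j$ in Eq. (1) therefore maps $\phi_i\phi_j$ to $-\beta q\phi_i\phi_j$, and maps $\phi_i+\phi_j$ to a nonpositive function. For $c=0$ this gives
$$\mathcal Le_k(\phi)\le-kq\,[1-q+\theta(k-1)]\,e_k(\phi).\tag{16}$$
Now use $T_k^{kq}\le e_k(\phi)\le W_q^k$, apply Jensen's inequality, and sum over $k$. For any initial state,
$$\langle W_p(t)\rangle\le W_p(0)\,e^{-p(1-p)t},\qquad\langle W_p(t)\rangle\le\frac{W_q(0)^{p/q}\,e^{-p(1-q)t}}{1-e^{-\theta pt}}.\tag{17}$$
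We apply the second bound with $q=1$ over a unit length, and the first bound afterwards:
$$\langle A(t)^p\rangle\le\langle W_p(t)\rangle\le(K/p)\,A(0)^p\,e^{-p(1-p)t},\qquad t\ge1.\tag{18}$$
Equation (10) gives $\partial_tm\le-m^2/2$ for $c=0$, so $\langle A\rangle_0\le2$ at $t=1$. Hence
$$\langle A^p\rangle_0\le\langle W_p\rangle_0\le(K/p)\,e^{-p(1-p)t},\qquad t\ge2.\tag{19}$$

A lower bound follows by comparison with a single mode. Since $(1-R_i)^2/R_i$ is a convex function of $-\ln R_i$ that vanishes at zero,
$$\mathcal L\rho^n=n^2\rho^n\sum_i\frac{(1-R_i)^2}{R_i}\le n^2(\rho^{n+1}-2\rho^n+\rho^{n-1}).$$
By the remark after Eq. (6), $\langle\rho^n\rangle_0$ is at most its value for $N=1$. The same is then true of $\langle e^{-s(1-\rho)}\rangle_0$.

For $N=1$ write $T=\cosh^{-2}(\eta/2)$. Then $\eta$ is the radial coordinate of Brownian motion on the hyperbolic plane. It is asymptotically Gaussian with mean $t$ and variance $2t$. For $t\ge1$ and $1\le\eta\le t+2$ its density exceeds $K^{-1}t^{-3/2}e^{-(t-\eta)^2/4t}$ [18]. Integrating over $y+1\le\eta\le y+2$ and using $A\ge1-\rho$, we find for $s=e^y$ and $0\le y\le t$ that
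$$F_0(s)\ge\langle1-e^{-s(1-\rho)}\rangle_0\ge K^{-1}t^{-3/2}e^{-(t-y)^2/4t}.\tag{20}$$

These bounds also show that the familiar log-normal law [1] holds uniformly in $N$:
$$(\ln A+t)/\sqrt{2t}\ \text{ tends to a standard Gaussian for }\gamma=0,\ t\to\infty.\tag{21}$$
To see this, fix $\alpha>0$ and put $p=\alpha t^{-1/2}$, $q=t^{-1/3}$. Start at length $2$, where $\langle W_q\rangle_0\le K/q$. Use the second bound (17) over a length $t^{2/3}$, and the first over the rest. This gives $\limsup\langle(Ae^t)^p\rangle_0\le e^{\alpha^2}$. The single-mode comparison gives the matching lower limit, because $A^p$ is a positive mixture of the functions $1-e^{-sA}$. Convergence of these exponential moments for all $\alpha>0$ implies (21).

We can now prove Eq. (14). By Eqs. (7) and (8),
$$F=F_0+F_\infty-X,\qquad X=\mathbb E\big[1_{\zeta>t}(1-e^{-cS})\big]\ge F_0F_\infty .$$
Since $F\ge\max(F_0,F_\infty)$, it is enough to show that $X\le F_0F_\infty+o(F_0+F_\infty)$.

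We cut the walk at a time $\tau$ with $1\le\tau\le t$. For any $Y>0$,
$$X\le K(sg)^{1/2}e^{-\tau/4}+s/Y+F_\infty\,\langle\min(1,YA)\rangle_{0,\,t-\tau},\tag{22}$$
where the last average is for a lossless waveguide of length $t-\tau$. To derive this, note that $J_\kappa$ is a symmetric convex combination of monomials, so that
$$1-J_\kappa\le\min(1,|\kappa|A/N).\tag{23}$$
Then use $1-e^{-cS}\le(1-e^{-c(S-S_\tau)})+(1-e^{-cS_\tau})$.

The first part contributes at most $\mathbb E\langle1-J_{\kappa(\tau)}\rangle_\infty$. By Eq. (6) with $c=0$, this is the average of $1-J_{\kappa(0)}$ after lossless evolution of the Laguerre ensemble over a length $\tau$. Equations (23), (18) and (15), with $p=1/2$, bound it by the first term of (22).

In the second part, the event $|\kappa(\tau)|>NY$ has probability at most $s/Y$, because $|\kappa|$ is a supermartingale. Outside this event, Eq. (23) bounds the conditional probability of $\zeta>t$ by the last average in (22). Finally $\mathbb E[1-e^{-cS_\tau}]\le F_\infty$. This establishes Eq. (22).

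Put $d=\ln(1/sg)$, so that $d\le\Lambda$. Any sequence of parameters with $g\to0$ has a subsequence in one of three cases.

(a) Suppose $d>\Lambda^{1/4}$. Let $b=\frac18\sqrt{\Lambda d}$ and $t_*=\Lambda+2d+4b$. With $y=\Lambda-d$ and $v=\sqrt{d/\Lambda}\le1$,
$$\frac{(t_*-y)^2}{4t_*}=\frac{(3v+\frac12)^2}{4+2v+8v^2}\,d\le\frac78\,d .$$
If $t\le t_*$, Eq. (20) gives $F_0\ge K^{-1}\Lambda^{-3/2}e^{-7d/8}$, because $F_0$ decreases with $t$. At the same time $X\le F_\infty\le K\Lambda e^{-d}$.

If $t>t_*$, choose $\tau=2d+b$ and $Y=e^{\Lambda+b}$. The first two terms of (22) are at most $Ksg\,e^{-b/4}\le KF_\infty e^{-d/32}$. In the third term use Eq. (19) with $p=b/(\Lambda+3b)$. The average is then at most $(K/p)e^{-b^2/(\Lambda+3b)}\le K\Lambda^{1/2}e^{-d/88}$. For every $t$, therefore,
$$X\le K\Lambda^{5/2}e^{-d/88}(F_0+F_\infty).\tag{24}$$

(b) Suppose that $d$ is bounded below, $d\le\Lambda^{1/4}$, and $t\ge\Lambda/2$. Choose $\tau=\Lambda^{1/3}$ and $Y=e^{\Lambda+\tau}$. The first two terms of (22) are $o(sg)=o(F_\infty)$. Both $\tau$ and $\ln(Y/s)$ are $o(\sqrt t)$, so by (21) the last average equals $F_0+o(1)$. Hence $X\le F_0F_\infty+o(F_\infty)$.

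(c) In the remaining case, either $d\to-\infty$, so that $F_\infty\to1$, or $d\le\Lambda^{1/4}$ and $t<\Lambda/2$, so that $F_0\to1$ by (21). Both sides of Eq. (14) then tend to one. This completes the proof.

Equation (14) determines the bulk of the distribution. For fixed $\sigma>0$, and with $\Phi$ the standard Gaussian distribution function, Eqs. (14) and (21) give
$$\langle e^{-\sigma A/g}\rangle=\Phi\Big(\frac{t-\Lambda}{\sqrt{2\Lambda}}\Big)\langle e^{-\sigma A/g}\rangle_\infty+o(1).\tag{25}$$
A fraction $\Phi$ of the samples has the statistics of the semi-infinite waveguide, while the others have $A\gg g$. This crossover takes place at $L=\xi_l\Lambda\simeq L_c$ and has the width $\xi_l\sqrt{2\Lambda}$.

The tail develops more slowly. Let $g\to0$ with $t/\Lambda>1$ and $0<y/\Lambda<1$ held fixed, and put $a=e^{-y}$. Then
$$\boxed{\operatorname{Prob}(A>a)=\begin{cases}(g/a)\,[1+o(1)],&y>2\sqrt{t\Lambda}-t,\\ \exp[-(t-y)^2/4t+o(\Lambda)],&y<2\sqrt{t\Lambda}-t.\end{cases}}\tag{26}$$
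The first line is the power law of Ref. [4]. The second is log-normal and exceeds $g/a$ by a power of $1/g$. The front between them moves from $y=\Lambda$ at $L=L_c$ to $y=0$ at $L=4L_c$.

To derive Eq. (26), combine Eq. (20) with Eq. (19) at $p=(t-y)/2t$. This gives $\ln F_0(1/a)=-(t-y)^2/4t+O(\ln\Lambda)$. Equation (15) gives $\ln F_\infty(1/a)=y-\Lambda+O(\ln\Lambda)$. The two exponents cross at the front.

Below the front $F_0$ dominates $F$. Since $F(1/a)$ and $\langle\min(1,A/a)\rangle$ agree up to a constant factor, this bounds $\operatorname{Prob}(A>a)$ from above. For the lower bound take $a'=ae^{\epsilon\Lambda}$ in
$$\langle\min(1,A/a')\rangle\le\operatorname{Prob}(A>a)+(a/a')\langle\min(1,A/a)\rangle .$$
The left-hand side is at least $e^{-\epsilon\Lambda/2+o(\Lambda)}F(1/a)$, so the last term is negligible. Letting $\epsilon\to0$ gives the second line of (26).

Above the front, $0\le F-F_\infty\le F_0=o(g/a)$ at $s=\sigma/a$. Consider $\varphi(z)=e^{-\sigma z}(1-e^{-z})^2$ with $\sigma\ge0$. Taking second differences in $\sigma$, we find $\langle\varphi(A/a)\rangle=\langle\varphi(A/a)\rangle_\infty+o(g/a)$. To replace $A$ by $T_1$ we use $e_2=\sum_{i<j}T_iT_j$, which satisfies
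$$T_1\le1-\rho\le A\le1-\rho+e_2,\qquad A^2\le T_1^2+3e_2,\qquad\mathcal Le_2\le-\beta e_2+gA.\tag{27}$$
The last inequality is Eq. (16) with the absorption term restored. It implies $\langle e_2\rangle_\infty\le Kg^2\Lambda$. As $\varphi$ is a Lipschitz function of $z^2$, the replacement costs $O(g^2\Lambda/a^2)=o(g/a)$. The exponential distribution of $\lambda_1$ now yields
$$(a/g)\langle\varphi(A/a)\rangle\to\int_0^\infty\varphi(z)\,z^{-2}dz\qquad\text{for all }\sigma\ge0.$$
The continuity theorem for Laplace transforms gives the first line of (26).

The moving front gives each moment its own crossover length. For fixed $0<p\le1$, Eq. (8) places $\langle A^p\rangle$ between the maximum and the sum of $\langle A^p\rangle_0$ and $\langle A^p\rangle_\infty$. Up to powers of $t$ and $\Lambda$, the latter is $g^p$. By Eqs. (19) and (20), the former is $e^{-p(1-p)t}$ for $p\le1/2$ and $e^{-t/4}$ for $p\ge1/2$. The $p$th moment therefore saturates at
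$$L_p=\xi_l\,[\Lambda+O(\ln\Lambda)]\times\begin{cases}1/(1-p),&0<p\le\frac12,\\4p,&\frac12\le p\le1.\end{cases}\tag{28}$$

For the mean and variance the two contributions simply add. There is a $\delta>0$ such that, uniformly in $N$,
$$\langle1-R\rangle=\big(\langle1-R\rangle_0+\langle1-R\rangle_\infty\big)[1+O(g^\delta)]\qquad\text{for all }L,\tag{29a}$$
$$\operatorname{var}R=\big(\operatorname{var}_0R+\operatorname{var}_\infty R\big)[1+O(g^\delta)]\qquad\text{for }L\ge\xi_l\Lambda .\tag{29b}$$
For $t\le\Lambda$, Eq. (29a) follows from Eq. (8), because $\langle A\rangle_\infty$ is smaller than $\langle A\rangle_0$ by a power of $g$.

For $t\ge\Lambda$, start the walk at $\kappa=(n,\dots,n)$ with $n=1$ or $2$, so that $J_\kappa=\rho^n$. Case (a) used only the mean of $|\kappa(0)|/N$ and the bounds (15) and (20). It applies here with $s=n$, since $1-\rho^n\ge1-e^{-n(1-\rho)}$. By Eq. (24), both $\langle1-\rho\rangle$ and $\langle(1-\rho)^2\rangle$ are additive, with an error of at most $K\Lambda^{5/2}g^{1/88}(e^{-t/4}+g\Lambda)$.

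By Eq. (27), passing from $1-\rho$ to $A$ costs a further
$$O(\langle e_2\rangle)=O(e^{-t}+ge^{-t/4}+g^2\Lambda).$$
Here we integrated the last inequality in (27) from $t=1$, where $\langle e_2\rangle\le K$ by Eq. (11).

Both errors are smaller than the main terms by a power of $g$. Indeed, $\langle A^2\rangle_\infty=g+O(g^2\Lambda)$, while Hölder's inequality gives
$$\langle A^2\rangle_0\ge\langle A\rangle_0^3/\langle A^{1/2}\rangle_0^2\ge K^{-1}t^{-9/2}e^{-t/4}.$$
The powers of $t$ are harmless, since $e^{-t/4}\ll g$ once $t>5\Lambda$. The squared means are negligible in the same sense, and Eq. (29) follows.

Thus the mean and variance saturate at $4L_c$. At $L=L_c$ they still exceed their limits by a factor $g^{-3/4}$, up to logarithms. The factor four is implicit in the lossless decay $e^{-L/4\xi_l}$ [2] invoked in Ref. [4]. Equation (29) shows that absorption leaves this contribution unchanged, including its prefactor, for as long as it is not negligible.

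In summary, length and absorption enter the reflectance statistics through two separate functionals of one random walk. This gives the bounds (8) for all parameters, and the exact variance (12) and distribution (13) when time-reversal symmetry is broken. For $\beta=1$ and $\gamma N^2$ of order one we have no closed formula, but the mean and variance follow from a finite linear system with an explicit error bound. For $\gamma N^2\ll1$ the two functionals become uncorrelated in every symmetry class. The single crossover length of Ref. [4] is then replaced by the interval from $L_c$ to $4L_c$, across which the power-law tail displaces the log-normal one.

**References**

[1] C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

[2] M. R. Zirnbauer, Phys. Rev. Lett. **69**, 1584 (1992); P. W. Brouwer and K. Frahm, Phys. Rev. B **53**, 1490 (1996).

[3] C. W. J. Beenakker, J. C. J. Paasschens, and P. W. Brouwer, Phys. Rev. Lett. **76**, 1368 (1996); N. A. Bruce and J. T. Chalker, J. Phys. A **29**, 3761 (1996).

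[4] T. Sh. Misirpashaev and C. W. J. Beenakker, Pis'ma Zh. Eksp. Teor. Fiz. **64**, 289 (1996); cond-mat/9607119.

[5] P. W. Brouwer, Phys. Rev. B **57**, 10526 (1998).

[6] A. Grabsch and C. Texier, J. Phys. A **49**, 465002 (2016); **53**, 425003 (2020).

[7] V. Freilikher, M. Pustilnik, and I. Yurkevich, Phys. Rev. Lett. **73**, 810 (1994).

[8] Y. V. Fyodorov, arXiv:2608.15562. This single-mode study also finds a moving front, in the density of narrow resonances.

[9] Y. V. Fyodorov, arXiv:2611.21067, Appendix D5.

[10] V. L. Berezinskii, Sov. Phys. JETP **38**, 620 (1974).

[11] J.-P. Fouque, J. Garnier, G. Papanicolaou, and K. Sølna, *Wave Propagation and Time Reversal in Randomly Layered Media* (Springer, 2007).

[12] R. P. Stanley, Adv. Math. **77**, 76 (1989); I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford, 1995), Chap. VI; F. Knop and S. Sahi, Invent. Math. **128**, 9 (1997).

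[13] A. Borodin and G. Olshanski, J. Funct. Anal. **263**, 248 (2012); G. Olshanski, arXiv:1504.01646. For the growth process with rates $\pi_i^+$, see V. Gorin and M. Shkolnikov, arXiv:1401.5595.

[14] T. E. Harris, Ann. Probab. **5**, 451 (1977).

[15] M. A. Skvortsov and P. M. Ostrovsky, JETP Lett. **85**, 72 (2007).

[16] C. W. J. Beenakker and B. Rejaei, Phys. Rev. Lett. **71**, 3689 (1993).

[17] A. Edelman, Linear Algebra Appl. **159**, 55 (1991).

[18] E. B. Davies and N. Mandouvalos, Proc. London Math. Soc. **57**, 182 (1988). They show that the heat kernel of the hyperbolic plane lies between constant multiples of $t^{-1}(1+\eta)(1+\eta+t)^{-1/2}e^{-(t+\eta)^2/4t}$.
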